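\documentclass[a4paper, 12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\A}{{\mathbf A}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\Div}{{\rm Div}}
\renewcommand{\div}{{\rm div}}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\title{Finitary maps of adelic lattices\\ and the Poincar\'e biextension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorchinskiy has described the Poincar\'e biextension of the Jacobian
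of a curve in terms of ideles and tame symbols. We give a short proof
of his theorem that does not use the central extension of the group
of ideles. The isomorphism is given by conjugating a linear map by an
idele, and the main step is the determinant of a cyclic permutation.
Weil reciprocity and the adelic formula for the Weil pairing follow
from the same computation.
\end{abstract}

\section*{Introduction}

A line bundle on a curve can be presented by an idele, so one expects
constructions with line bundles to be expressed by local formulas.
The Weil pairing is a classical example. Let $C$ be a smooth
projective curve over a field $k$, and let
$\langle\alpha,\beta\rangle\in k^*$ be the product over all points of
$C$ of the norms of the tame symbols of two ideles $\alpha,\beta$. If
$m$ is prime to ${\rm char}(k)$ and $\alpha^m$, $\beta^m$ are
principal, then
$$
\phi_m([\div(\alpha)],[\div(\beta)])=\langle\alpha,\beta\rangle^m.
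$$
This formula is due to Howe \cite{How}; see also Mazo \cite{Maz}.
Gorchinskiy \cite[Theorem 3.1]{Gor} explained it by showing that the
whole Poincar\'e biextension $\Pc$ is a quotient of the trivial
biextension of degree zero ideles, with gluing given by
$\langle\cdot,\cdot\rangle$. His proof goes through the central
extension of Arbarello, De Concini, and Kac \cite{AKC}. It uses their
commutator formula, two splittings of the extension, their
cohomological meaning, and a comparison of two trivializations.

There are other routes. One goes through $K$-cohomology and
biextensions of Chow groups \cite[Remark 4.35]{Gor2}. Another starts
from Deligne's presentation of $\Pc$ by symbols of rational sections
with disjoint divisors \cite{Del}. It requires Weil reciprocity, the
comparison of symbols with determinants of cohomology, and moving of
divisors. Osipov \cite{Osi} has recently described actions of loop
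groups on these symbols in families.

Our aim is to prove the theorem without any of these tools. For a
degree zero idele $\beta$, we choose a $k$-linear bijection $\theta$
from the integral adeles $\Oc$ to $\beta\Oc$ that is the identity on a
smaller lattice. The rule $\theta\mapsto\alpha\theta\alpha^{-1}$ then
defines a point $s(\alpha,\beta)$ of $\Pc$, and the theorem amounts to
a transformation law for $s$. To find this law, we conjugate $\theta$
by one unit or one local parameter at a time. The only external input
is the behavior of determinants of cohomology in exact sequences. In
particular, we assume neither Weil reciprocity nor the existence of
the biextension structure on $\Pc$.

The section $s$ is the trivialization that appears in the second half
of the proof in \cite{Gor}. The use of maps that differ from the
identity by a finite rank operator goes back to Tate \cite{Tat} and
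to Segal and Wilson \cite{SW}. Lemma \ref{lemma-step} is a form of the
local calculation behind the commutator formula of \cite{AKC}, which
Anderson and Pablos Romo \cite{APR} treat by determinant groupoids.
Our contribution is the short proof of this lemma and the direct
passage from it to the theorem.

Section \ref{section-finitary} contains the computation with
determinants. In section \ref{section-biext} we define the two
biextensions and the section $s$. In section \ref{section-comparison}
we prove the theorem and deduce the formula for the Weil pairing.

\section{Finitary maps and the tame symbol}\label{section-finitary}

Let $C$ be an irreducible smooth projective curve over an arbitrary
field $k$. We write $K=k(C)$, $\A_C$ for the adeles, $\A_C^*$ for the
ideles, and $\Oc=\prod_x\hat{\Oc}_x$. Let $A\subset\A^*_C$ be the
group of ideles $\alpha$ for which the divisor
$\div(\alpha)=\sum_x\ord_x(\alpha_x)\cdot x$ has degree zero over $k$.
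The pairing
$$
\langle\alpha,\beta\rangle=\prod_{x\in C}\Nm_{k(x)/k}\left[
(-1)^{\ord_x(\alpha_x)\ord_x(\beta_x)}
\bigl(\alpha_x^{\ord_x(\beta_x)}\beta_x^{-\ord_x(\alpha_x)}\bigr)(x)\right]
$$
on $\A_C^*$ is bimultiplicative and skew-symmetric. A {\it local
parameter at $x$} will mean an idele that is a uniformizer at $x$ and
equals $1$ elsewhere. The group $\A_C^*$ is generated by $\Oc^*$ and
the local parameters.

A {\it lattice} is a subspace $I=\prod_x I_x\subset\A_C$ of the form
$\alpha\Oc$, $\alpha\in\A_C^*$. The $I_x$ are the completed stalks of
the invertible sheaf $\Lc_\alpha=\Oc_C(-\div(\alpha))\subset K$. We
put $\lambda(\Lc)=\det R\Gamma(C,\Lc)$ and
$\lambda(I)=\lambda(\Lc_\alpha)$. For lattices $N\subset I$, the
finite-dimensional space $I/N$ is the space of sections of the
quotient of the corresponding sheaves. Hence there is an isomorphism
\begin{equation}\label{eq-det}
\lambda(I)\cong\lambda(N)\otimes\det(I/N).
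\end{equation}
We use two standard properties of it (see \cite[Chapter I]{KM}).
\begin{itemize}
\item[(a)] For $N'\subset N\subset I$, the two resulting isomorphisms
from $\lambda(I)$ to $\lambda(N')\otimes\det(N/N')\otimes\det(I/N)$
are equal.
\item[(b)] Multiplication by $f\in K^*$ induces isomorphisms
$f_*\colon\lambda(I)\to\lambda(fI)$ with $(fg)_*=f_*g_*$, and
(\ref{eq-det}) turns $f_*$ into $f_*\otimes\det(f\colon I/N\to fI/fN)$.
\end{itemize}

Call a $k$-linear bijection of lattices $\theta\colon I\to J$ {\it
finitary} if it is the identity on some lattice $N\subset I\cap J$.
Such maps exist when $J=\beta I$ with $\beta\in A$, because then
$\dim I/N=\dim J/N$. Using (\ref{eq-det}), put
$$
[\theta]={\rm id}_{\lambda(N)}\otimes\det(\theta\colon I/N\to J/N)
\colon\ \lambda(I)\to\lambda(J).
$$
By (a), this does not depend on $N$. Therefore it respects
composition, and for $I=J$ it is a scalar $\det\theta$. Again by (a),
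if $\theta$ maps a lattice $I'\subset I$ onto a lattice $J'\subset J$,
then
\begin{equation}\label{eq-block}
[\theta]=[\theta|_{I'}]\otimes\det(\theta\colon I/I'\to J/J').
\end{equation}

For any idele $\alpha$, the conjugate
$\theta^\alpha=\alpha\theta\alpha^{-1}\colon\alpha I\to\alpha J$ is
finitary. Two finitary maps $I\to J$ differ by a finitary automorphism
$h$ of $I$, and $\det h^\alpha=\det h$. Thus
\begin{equation}\label{eq-choice}
\mbox{a change of $\theta$ multiplies $[\theta]$ and $[\theta^\alpha]$
by the same scalar.}
\end{equation}
For $f\in K^*$, $u\in\Oc^*$, and $J=\beta I$, we have
\begin{equation}\label{eq-easy}
[\theta^f]=f_*[\theta]f_*^{-1},\qquad
[\theta^u]=\langle\beta,u\rangle[\theta].
\end{equation}
The first equality follows from (b). In the second one, the ratio
$[\theta^u]/[\theta]$ is $\det(u|_{J/N})\det(u|_{I/N})^{-1}$, and
composition series show that this equals
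$\prod_x\Nm_{k(x)/k}(u_x(x))^{-\ord_x(\beta_x)}=\langle\beta,u\rangle$.

\begin{lemma}\label{lemma-step}
Let $\beta\in A$, let $\theta\colon I\to J=\beta I$ be finitary, and
let $t$ be an element of $\Oc^*$ or a local parameter. Then
$$
[\theta]=\langle t,\beta\rangle\cdot[\theta^t]\otimes
\det(\beta\colon I/tI\to J/tJ).
$$
\end{lemma}
\begin{proof}
For $t\in\Oc^*$ this is (\ref{eq-easy}). Let $t$ be a local parameter
at $x$, and put $n=\ord_x(\beta_x)$, $d=[k(x):k]$. The assertions for
$(\theta,\beta)$ and for $(\theta^{-1},\beta^{-1})$ are equivalent, so
we may assume $n\ge 0$.

Write $I=I_x\oplus I^x$ and $J=J_x\oplus J^x$, where the upper index
denotes the part away from $x$. Let $R$ be a $k$-linear complement to
$tI_x$ in $I_x$. Since $J_x=t^nI_x$, we have
$$
I=J_x\oplus U,\qquad U=R\oplus tR\oplus\dots\oplus t^{n-1}R\oplus I^x.
$$
As $\beta$ has degree zero, $I^x\cap J^x$ has the same codimension in
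$U$ and in $J^x$. So by (\ref{eq-choice}) we may assume that $\theta$
is the identity on $J_x$ and maps $U$ onto $J^x$.

Let $\sigma$ be the automorphism of $I$ that is the identity on
$t^{n+1}I_x\oplus I^x$ and permutes the blocks $R,tR,\dots,t^nR$
cyclically:
$$
\sigma(t^ir)=t^{i-1}r\quad(1\le i\le n),\qquad \sigma(r)=t^nr,
\qquad r\in R.
$$
Each block has dimension $d$, so $\det\sigma=(-1)^{nd}$. The maps
$\theta\sigma$ and $\theta^t$ agree on $tI$. Indeed, both are the
identity on $t^{n+1}I_x$. Since $t$ acts trivially on $I^x$ and $J^x$,
both equal $\theta$ on $I^x$, and both send $t^ir$ to
$\theta(t^{i-1}r)$ for $1\le i\le n$. On $R$ the map $\theta\sigma$ is
multiplication by $t^n$. Hence (\ref{eq-block}) gives
$$
(-1)^{nd}[\theta]=[\theta^t]\otimes\det(t^n\colon I/tI\to J/tJ).
$$
The last determinant is $\Nm_{k(x)/k}((t^n\beta_x^{-1})(x))$ times
that of $\beta$, and by definition
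$\langle t,\beta\rangle=(-1)^{nd}\,\Nm_{k(x)/k}((t^n\beta_x^{-1})(x))$.
\end{proof}

\begin{prop}\label{prop-function}
Let $\beta\in A$, $g\in K^*$, and let $\theta\colon\Oc\to\beta\Oc$ and
$\eta\colon\Oc\to g\beta\Oc$ be finitary. For $\alpha\in\A_C^*$, define
$c(\alpha)\in k^*$ by $g_*[\theta^\alpha]=c(\alpha)[\eta^\alpha]$. Then
$c(\alpha)=\langle\alpha,g\rangle c(1)$.
\end{prop}
\begin{proof}
Let $t$ be as in Lemma \ref{lemma-step}, and let $\delta$ be the
determinant of multiplication by $g\beta$ from $\alpha\Oc/t\alpha\Oc$
to $g\beta\alpha\Oc/tg\beta\alpha\Oc$. The lemma and (b) give
$$
g_*[\theta^\alpha]=\langle t,\beta\rangle\cdot
(g_*[\theta^{t\alpha}])\otimes\delta,\qquad
[\eta^\alpha]=\langle t,g\beta\rangle\cdot[\eta^{t\alpha}]\otimes\delta.
$$
Dividing, we get $c(t\alpha)=\langle t,g\rangle c(\alpha)$. The
elements $t$ generate $\A_C^*$.
\end{proof}

\begin{rmk}\label{rmk-Weil}
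For $f\in K^*$, formula (\ref{eq-easy}) and the equality
$f_*g_*=g_*f_*$ give $c(f)=c(1)$. Thus $\langle f,g\rangle=1$, which
is Weil reciprocity.
\end{rmk}

\section{Construction of two biextensions}\label{section-biext}

As in \cite{Gor}, we work with biextensions of abstract abelian groups
(see \cite{SGA}). We identify $A/(K^*\cdot\Oc^*)$ with $\Pic^0(C)$ by
$\alpha\mapsto[\Lc_\alpha]$.

Let $T=A\times A\times k^*$ be the trivial biextension of $(A,A)$ by
$k^*$. The biextension $P$ is its quotient by the relations
\begin{equation}\label{eq-glue}
(\alpha fu,\beta gv,z)\sim(\alpha,\beta,jz),\qquad
j=\langle\beta,u\rangle\langle g,\alpha\rangle\langle g,u\rangle,
\end{equation}
where $f,g\in K^*$ and $u,v\in\Oc^*$. The factor $j$ is multiplicative
in $(\alpha,u)$ and in $(\beta,g)$ separately. So the two partial
group laws of $T$ pass to $P$, provided that $P$ is a $k^*$-torsor
over $\Pic^0(C)\times\Pic^0(C)$. The latter follows from Remark
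\ref{rmk-Weil}, and also from formula (\ref{eq-law}) below. Gluing by
$j$ in the other direction,
$(\alpha,\beta,z)\sim(\alpha fu,\beta gv,jz)$, gives the inverse
biextension $P^{-1}$.

We now recall the Poincar\'e biextension (see \cite{Del} and
\cite[section 3]{Gor}). For line bundles $\Lc,\M$ of degree zero, let
$(\Lc,\M)$ be the $k^*$-torsor of isomorphisms
$$
\Hom(\lambda(\Oc_C),\lambda(\M))\longrightarrow
\Hom(\lambda(\Lc),\lambda(\Lc\otimes\M)).
$$
This is the set of nonzero vectors in
$\lambda(\Lc\otimes\M)\otimes\lambda(\Lc)^{-1}\otimes\lambda(\M)^{-1}
\otimes\lambda(\Oc_C)$. The four Euler characteristics are equal, so
automorphisms of $\Lc$ and $\M$ act trivially. We obtain a
$k^*$-torsor $\Pc$ over $\Pic^0(C)\times\Pic^0(C)$.

The group laws come from the biextension $\Pc'$ of
$(\Pic^0(C),\Div^0(C))$ with fibers
$$
\Pc'|_{([\Lc],D)}=\Bigl(\bigotimes_{x\in C}
\Nm_{k(x)/k}(\Lc|_x)^{\otimes\ord_x(D)}\Bigr)\backslash\{0\},
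$$
whose laws are the tensor product of line bundles and the addition of
divisors. The standard isomorphism
$\varphi\colon(\Lc,\Oc_C(D))\to\Pc'|_{([\Lc],D)}$ is defined as
follows. Take an invertible subsheaf $\Nc$ of $\Oc_C\cap\Oc_C(D)$. As
in (\ref{eq-det}), we have
$$
\Hom(\lambda(\Oc_C),\lambda(\Oc_C(D)))=
\Hom(\det\Gamma(\Oc_C/\Nc),\det\Gamma(\Oc_C(D)/\Nc)),
$$
and likewise after twisting all sheaves by $\Lc$. A family $a=(a_x)$
of generators of the completed stalks of $\Lc$ identifies the two
torsion sheaves on the right with their twists. So it defines an
element of $(\Lc,\Oc_C(D))$, and $\varphi$ sends this element to
$\bigotimes_x\Nm(a_x(x))^{\otimes\ord_x(D)}$. Replacing $a$ by $ua$,
$u\in\Oc^*$, multiplies both by
$\prod_x\Nm_{k(x)/k}(u_x(x))^{\ord_x(D)}$, so $\varphi$ does not depend
on $a$. The biextension structure on $\Pc$ is the one for which the
surjection $\varphi^{-1}\colon\Pc'\to\Pc$ respects both laws.

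For $\alpha,\beta\in A$, we have
$\Lc_\alpha\otimes\Lc_\beta=\Lc_{\alpha\beta}$. Define
$s(\alpha,\beta)\in(\Lc_\alpha,\Lc_\beta)$ by
$$
s(\alpha,\beta)\colon[\theta]\mapsto[\theta^\alpha],
$$
where $\theta\colon\Oc\to\beta\Oc$ is finitary. By (\ref{eq-choice}),
the choice of $\theta$ does not matter. Take $\Lc=\Lc_\alpha$,
$D=-\div(\beta)$, and $a=\alpha$ in the previous paragraph, and let $N$
be the lattice of $\Nc$. The element defined by $a$ sends the
determinant of an isomorphism $\theta\colon\Oc/N\to\beta\Oc/N$ to that
of $\alpha\theta\alpha^{-1}$. Hence it is $s(\alpha,\beta)$, for every
$\Nc$, and
\begin{equation}\label{eq-phi}
\varphi(s(\alpha,\beta))=\bigotimes_{x\in C}
\Nm(\bar\alpha_x)^{\otimes(-\ord_x(\beta_x))},
\end{equation}
where $\bar\alpha_x$ is the image of $\alpha_x$ in $\Lc_\alpha|_x$.

\section{Comparison of the biextensions and the Weil
pairing}\label{section-comparison}

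\begin{theor}[Gorchinskiy]\label{thm-main}
The map $(\alpha,\beta,z)\mapsto z\cdot s(\alpha,\beta)$ induces a
canonical isomorphism $P\cong\Pc$ of biextensions of
$(\Pic^0(C),\Pic^0(C))$ by $k^*$.
\end{theor}
\begin{proof}
Let $f,g\in K^*$ and $u,v\in\Oc^*$. By definition,
$s(\alpha,\beta v)=s(\alpha,\beta)$. The classes of $\Lc_\alpha$ and
$\Lc_{\alpha f}$ are identified through multiplication by $f$. So
(\ref{eq-easy}), applied to $\theta^\alpha$, gives the equalities in
$\Pc$
$$
s(\alpha f,\beta)=s(\alpha,\beta),\qquad
s(\alpha u,\beta)=\langle\beta,u\rangle\, s(\alpha,\beta).
$$
The isomorphism $g\colon\Lc_\beta\to\Lc_{\beta g}$ carries
$s(\alpha,\beta)$ to the map $g_*[\theta]\mapsto g_*[\theta^\alpha]$.
By Proposition \ref{prop-function}, this map sends $[\eta]$ to
$\langle\alpha,g\rangle[\eta^\alpha]$. Therefore
$$
s(\alpha,\beta g)=\langle g,\alpha\rangle\, s(\alpha,\beta).
$$
Together these rules give
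\begin{equation}\label{eq-law}
s(\alpha fu,\beta gv)=\langle g,\alpha u\rangle\,s(\alpha u,\beta)=
\langle\beta,u\rangle\langle g,\alpha\rangle\langle g,u\rangle\,
s(\alpha,\beta).
\end{equation}
Thus two points of $T$ have the same image in $\Pc$ exactly when they
are related by (\ref{eq-glue}). We get an isomorphism of $k^*$-torsors
$P\cong\Pc$.

The right hand side of (\ref{eq-phi}) is multiplicative in $\alpha$
and in $\beta$. So our map $T\to\Pc$ is the composition of a morphism
of biextensions $T\to\Pc'$ with $\varphi^{-1}$, and $T\to\Pc'$ is
surjective on composable pairs. It follows that $\varphi^{-1}$
respects the two laws carried over to $\Pc$ from $P$. Hence the
biextension structure on $\Pc$ exists and agrees with that of $P$.
\end{proof}

\begin{rmk}
The direction of gluing is tied to the identification with
$\Pic^0(C)$. The identification and the trivialization used in the
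proof in \cite{Gor} go with (\ref{eq-glue}), whereas the action printed
in \cite[section 2]{Gor} has the other direction. The theorem covers
that convention too. Replacing $(\alpha,u)$ by $(\alpha^{-1},u^{-1})$
inverts $j$. So $(\alpha,\beta,z)\mapsto z\cdot s(\alpha^{-1},\beta)$
induces a canonical isomorphism of biextensions $P^{-1}\cong\Pc$, with
the first factor identified with $\Pic^0(C)$ by
$\alpha\mapsto[\Lc_\alpha^{-1}]$.
\end{rmk}

Let $m$ be prime to ${\rm char}(k)$, and take a point of $\Pc$ over a
pair $(L,M)$ of $m$-torsion classes. Its $m$-th powers for the first
and the second law lie in $\Pc|_{(0,M)}=k^*$ and $\Pc|_{(L,0)}=k^*$,
respectively. The Weil pairing $\phi_m(L,M)$ is the first power
divided by the second. We recover \cite[Corollary 3.1]{Gor}; the case
$u=v=1$ is the formula from the introduction.

\begin{corol}
Suppose that $\alpha^m=fu$ and $\beta^m=gv$, where $f,g\in K^*$ and
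$u,v\in\Oc^*$. Then
$$
\phi_m(\Lc_\alpha,\Lc_\beta)=\langle f,\beta\rangle\langle\alpha,v\rangle^{-1}.
$$
\end{corol}
\begin{proof}
The two $m$-th powers of $s(\alpha,\beta)$ are
$s(fu,\beta)=\langle\beta,u\rangle s(1,\beta)$ and
$s(\alpha,gv)=\langle g,\alpha\rangle s(\alpha,1)$, where $s(1,\beta)$
and $s(\alpha,1)$ are the neutral elements. It remains to divide
$\langle\beta,u\rangle=\langle\beta,\alpha\rangle^m\langle f,\beta\rangle$
by
$\langle g,\alpha\rangle=\langle\beta,\alpha\rangle^m\langle\alpha,v\rangle$.
\end{proof}

\end{document}
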